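\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\renewcommand\epsilon{\varepsilon}

\title{Segregating Markov chains from the gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two copies of a finite Markov chain may admit a coupling in which they meet almost surely,
although the total variation distance of their distributions has a positive limit. Hirscher and
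Martinsson proved that the supremum of such limits is $\tfrac12$. We give a short proof with an
explicit coupling: two gambler's ruin walks are made to visit a common state, and random delays
bring them there at the same time. A variant shows that the supremum is still $\tfrac12$ for
Markovian couplings, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

The usual way to show that a Markov chain forgets its initial state is to make two copies of it
meet and to let them move together from then on. The second half of this recipe needs an
assumption on the coupling, as Rosenthal \cite{faithful} pointed out. H\"aggstr\"om
\cite{disagreement} showed that without one even the conclusion can fail: the copies may meet
almost surely while their distributions stay apart forever.

Consider a time-homogeneous Markov chain in discrete time, with countable state space $S$ and
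transition matrix $P$. Following Hirscher and Martinsson \cite{HM}, we put
$$\kappa:=\sup\lim_{n\to\infty}\tv{P^n(x,\cdot)-P^n(y,\cdot)}.$$
Here the supremum runs over all finite chains and all states $x,y$ for which some coupling of the
copies started in $x$ and $y$ makes them meet almost surely in finite time. If such a coupling
exists and the limit is positive, the chain is said to \emph{segregate} $x$ and $y$.
H\"aggstr\"om's example gives $\kappa\geq3-2\sqrt2$, and the main result of \cite{HM} is the exact
value.

\begin{theorem}[Hirscher and Martinsson]\label{main}
The constant $\kappa$ equals $\tfrac12$.
\end{theorem}

The hard part is $\kappa\geq\tfrac12$, and the only earlier proof we know of is the one in
Section 6 of \cite{HM}. There, the max-flow min-cut theorem turns the existence of a coupling into
an inequality that has to hold for every sequence of subsets of $S$. For a slowly moving
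birth-and-death chain, this inequality is verified by asymptotic estimates of transition
probabilities, three propositions that reduce general sequences to constant ones, and an
optimization over the latter. The coupling itself stays implicit. The best explicit couplings in
\cite{HM} approach the value $1/\mathrm{e}$.

We write the coupling down, and the only computation it takes is $k(4m-k)\leq4m^2$. This is
possible because we are free to add states to the chain, which lets us relax the problem twice. The
copies need not visit their common state at the same time, and they need only meet with
probability close to $1$.

Several ingredients have a history. The upper bound and its martingale proof are from \cite{HM}.
Simple random walk on an interval, its maximum and minimum, and averaging over cyclic time shifts
also occur there, on the dual side of the problem (Propositions 6.6 and 6.7). Absorbing a random
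time shift into a uniform random variable is the standard device of shift-coupling, see
\cite{AT,RR,Thorisson}.

Section \ref{prelim} fixes the terminology and lists the textbook facts we use, and Section
\ref{upper} gives the upper bound. Section \ref{lower} gives the lower bound and completes the
proof of Theorem \ref{main}. Section \ref{markov} is a supplement, in which the explicit coupling
is used to settle the problem left open in Remark 3 of \cite{HM}.

\section{Preliminaries: distances and couplings}\label{prelim}

The total variation distance of two distributions on $S$ is
$$\tv{\mu-\nu}:=\sup_{C\subseteq S}\big(\mu(C)-\nu(C)\big).$$
Applying $P$ to both cannot increase it, so the limit in the definition of $\kappa$ exists.

A \emph{coupling} of two copies of the chain is a pair of processes $\bX=(X_n)_{n\in\N_0}$ and
$\bY=(Y_n)_{n\in\N_0}$ on one probability space, each of which, taken alone, is a Markov chain with
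transition matrix $P$. Their first meeting time is $\tau:=\inf\{n\geq0;\ X_n=Y_n\}$.

We use three standard facts.
\begin{enumerate}[(a)]
\item \emph{Doob's maximal inequality.} A non-negative martingale $(M_t)_{t=0}^n$ satisfies
$\Prob(\max_t M_t\geq c)\leq\E M_0/c$ for all $c>0$.
\item \emph{Gambler's ruin.} Let $j\leq i\leq k$ be integers with $j<k$. Simple symmetric random walk
started in $i$ hits $k$ before $j$ with probability $\frac{i-j}{k-j}$, and $j$ before $k$ with
probability $\frac{k-i}{k-j}$.
\item \emph{Monotone coupling.} If integer-valued random variables $H$ and $D$ satisfy
$\Prob(H\geq k)\geq\Prob(D\geq k)$ for all $k$, they can be coupled so that $H\geq D$, by applying
their quantile functions to the same uniform random variable.
\end{enumerate}

\section{The upper bound}\label{upper}

Letting $n\to\infty$ in the next inequality gives $\kappa\leq\tfrac12$, and the same bound for
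countable chains. The statement and the idea of the proof are those of Proposition 4.2 in \cite{HM}.

\begin{proposition}\label{upperprop}
For every coupling of two copies started in $x$ and $y$, and every $n\in\N_0$,
$$\tv{P^n(x,\cdot)-P^n(y,\cdot)}\leq1-\tfrac12\,\Prob(\tau\leq n).$$
\end{proposition}

\begin{proof}
Let $C\subseteq S$. The processes $1-P^{n-t}(X_t,C)$ and $P^{n-t}(Y_t,C)$, $0\leq t\leq n$, are
non-negative martingales in the filtrations of $\bX$ and $\bY$ respectively. When $X_t=Y_t$ they
add up to $1$, so one of them is at least $\tfrac12$. By (a) and the union bound,
$$\Prob(\tau\leq n)\leq2\,\big(1-P^n(x,C)\big)+2\,P^n(y,C).$$
Rearrange and take the supremum over $C$.
\end{proof}

\section{An explicit example for the lower bound}\label{lower}

The other half of Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{lowerthm}
For every $\epsilon>0$ there are a finite Markov chain, states $x,y$ and $T\in\N$ such that two
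copies started in $x$ and $y$ can be coupled with $\Prob(\tau\leq T)=1$, while
$$\tv{P^n(x,\cdot)-P^n(y,\cdot)}\geq\tfrac12-\epsilon\quad\text{for all }n\in\N_0.$$
\end{theorem}

The chain is shown in Figure \ref{fig}. We build it from right to left, in three steps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,st/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[st] (x) at (0,0.8) {$x$};     \node[st] (y) at (0,-0.8) {$y$};
\node[st] (u) at (2,0.8) {$u$};     \node[st] (v) at (2,-0.8) {$v$};
\node[st] (aN) at (3.7,0.8) {$a_N$};\node[st] (bN) at (3.7,-0.8) {$b_N$};
\node (ad) at (5,0.8) {$\cdots$};   \node (bd) at (5,-0.8) {$\cdots$};
\node[st] (a2) at (6.3,0.8) {$a_2$};\node[st] (b2) at (6.3,-0.8) {$b_2$};
\node[st] (a) at (8,0.8) {$a$};     \node[st] (b) at (8,-0.8) {$b$};
\node[st] (o) at (8,2.2) {$0$};     \node[st] (l) at (8,-2.2) {$L$};
\draw[->] (x)--(u); \draw[->] (y)--(v);
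\draw[->,dashed] (x)--(v); \draw[->,dashed] (y)--(u);
\draw[->] (u)--(aN); \draw[->] (aN)--(ad); \draw[->] (ad)--(a2); \draw[->] (a2)--(a);
\draw[->] (v)--(bN); \draw[->] (bN)--(bd); \draw[->] (bd)--(b2); \draw[->] (b2)--(b);
\draw[->] (u) to[bend left=28] (a2);  \draw[->] (u) to[bend left=36] (a);
\draw[->] (v) to[bend right=28] (b2); \draw[->] (v) to[bend right=36] (b);
\draw[very thick,dotted] (o)--(a); \draw[very thick,dotted] (a)--(b);
\draw[very thick,dotted] (b)--(l);
\end{tikzpicture}
\caption{A rare change of sides (dashed), then a uniformly distributed delay, then a gambler's
ruin walk on $\{0,\dots,L\}$ (dotted).}\label{fig}
\end{figure}

Fix $m\in\N$ and put
$$L:=4m-1,\qquad a:=m,\qquad b:=L-m.$$
By a \emph{walk} we mean simple symmetric random walk on $\{0,\dots,L\}$, absorbed in $0$ and $L$.

\begin{lemma}[A common state]\label{common}
Two walks $\bA$ and $\bB$, started in $a$ and $b$, can be coupled so that almost surely some state
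is visited by both.
\end{lemma}

\begin{proof}
Let $H:=\max_tA_t$ and $D:=\min_tB_t$. For $a<k\leq b$, fact (b) gives
$$\Prob(H\geq k)+\Prob(D\leq k-1)=\frac mk+\frac m{4m-k}=\frac{4m^2}{k\,(4m-k)}\geq1.$$
Thus $\Prob(H\geq k)\geq\Prob(D\geq k)$, and this is trivially true for $k\leq a$ and for $k>b$ as
well. Use (c) to sample $H$ and $D$ with $H\geq D$. Given these values, sample $\bA$ and $\bB$
independently, conditioned to have maximum $H$ and minimum $D$ respectively. The state
$Z:=\min\{H,b\}$ lies in both $[a,H]$ and $[D,b]$. Since the walks skip no states, both visit $Z$.
\end{proof}

Let $\sigma$ and $\rho$ be the times of the first visits of $\bA$ and $\bB$ to $Z$. To make up for
their difference, we let each walk wait before it starts. Fix $N\in\N$, write $a_1:=a$ and
$b_1:=b$, and add states $u,a_2,\dots,a_N$ and $v,b_2,\dots,b_N$ with
\begin{align*}
P(u,a_i)=P(v,b_i)&=\tfrac1N\quad\text{for }1\leq i\leq N,\\
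P(a_i,a_{i-1})=P(b_i,b_{i-1})&=1\quad\ \text{for }2\leq i\leq N.
\end{align*}
A copy started in $u$ arrives in $a$ at a time that is uniform on $\{1,\dots,N\}$, and then
performs a walk independent of that time. The same goes for $v$ and $b$.

\begin{lemma}[A common time]\label{delay}
Two copies $\bA'$ and $\bB'$, started in $u$ and $v$, can be coupled so that they meet by time $N$
on an event $G$ of probability $1-\delta$, where $\delta\to0$ as $N\to\infty$ with $m$ fixed.
\end{lemma}

\begin{proof}
Take $(\bA,\bB)$ from Lemma \ref{common}, and let $W$ be independent of this pair and uniform on
$\{1,\dots,N\}$. Define $U,V\in\{1,\dots,N\}$ by
$$U\equiv W-\sigma,\qquad V\equiv W-\rho\pmod N.$$
Given $(\bA,\bB)$, each of $U$ and $V$ is uniform. In particular, $U$ is independent of $\bA$ and
$V$ is independent of $\bB$. We therefore get two copies of the chain by letting $\bA'$ arrive in
$a$ at time $U$ and then follow $\bA$, and letting $\bB'$ arrive in $b$ at time $V$ and then
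follow $\bB$.

On the event $G:=\{W>\max\{\sigma,\rho\}\}$ we have $U+\sigma=W=V+\rho$, and hence
$A'_W=Z=B'_W$. The times $\sigma$ and $\rho$ are almost surely finite and do not depend on $N$, so
$\Prob(G)\to1$ as $N\to\infty$.
\end{proof}

It remains to deal with the event $G^{\mathrm c}$. We give each copy a small chance of starting on
the other's side, where it can pick up a trajectory that was left without a partner. Add two last
states $x$ and $y$ with
$$P(x,u)=P(y,v)=\frac1{1+\delta},\qquad P(x,v)=P(y,u)=\frac\delta{1+\delta}.$$

\begin{lemma}[A sure meeting]\label{sure}
Two copies $\bX$ and $\bY$, started in $x$ and $y$, can be coupled so that $\Prob(\tau\leq N+1)=1$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of the trajectories $\bA'$ and $\bB'$. From time $1$ on, we let
the copies move in one of three ways.
\begin{enumerate}[(i)]
\item With probability $\frac{1-\delta}{1+\delta}$, the pair $(\bX,\bY)$ follows $(\bA',\bB')$
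conditioned on $G$.
\item With probability $\frac{\delta}{1+\delta}$, $\bX$ follows $\bA'$ conditioned on
$G^{\mathrm c}$, and $\bY$ follows an independent sample from $\mu$.
\item With probability $\frac{\delta}{1+\delta}$, $\bY$ follows $\bB'$ conditioned on
$G^{\mathrm c}$, and $\bX$ follows an independent sample from $\nu$.
\end{enumerate}
Cases (i) and (ii) together contribute $\frac1{1+\delta}\,\mu$ to the law of $(X_n)_{n\geq1}$, and
case (iii) contributes $\frac\delta{1+\delta}\,\nu$. So $\bX$ is a copy of the chain started in $x$,
and in the same way $\bY$ is a copy started in $y$. They meet by time $N+1$ in case (i). In the
other two cases they meet at time $1$, in $u$ and $v$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Take the coupling of Lemma \ref{sure} and $T:=N+1$. By (b), the copies started in $x$ and $y$ are
absorbed in $L$ with probabilities $\frac{a+\delta b}{(1+\delta)L}$ and
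$\frac{b+\delta a}{(1+\delta)L}$. As the total variation distance is non-increasing in time, it is
always at least the difference of these numbers:
\begin{equation}\label{value}
\tv{P^n(x,\cdot)-P^n(y,\cdot)}\geq\frac{1-\delta}{1+\delta}\cdot\frac{2m-1}{4m-1}
\quad\text{for all }n\in\N_0.
\end{equation}
The right-hand side exceeds $\tfrac12-\epsilon$ if first $m$ and then $N$ is chosen large enough.
\end{proof}

Together with Proposition \ref{upperprop}, this proves Theorem \ref{main}.

\begin{remark}
Each walk is absorbed after an expected time of $m(L-m)<3m^2$, so
$\delta\leq\E(\sigma+\rho)/N\leq6m^2/N$. For $N=m^3$ the bound in \eqref{value} is
$\tfrac12-O(1/m)$. Hence both $T$ and the number of states, $4m+2N+2$, can be taken of order
$\epsilon^{-3}$.
\end{remark}

\section{Making the coupling Markovian}\label{markov}

As in \cite{HM}, we call a coupling \emph{Markovian} if $((X_n,Y_n))_{n\in\N_0}$ is itself a Markov
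chain. This is weaker than being faithful in the sense of \cite{faithful}, a property that rules
out segregation. Remark 3 of \cite{HM} asks whether Markovian couplings can retain a distance
larger than $1/\mathrm{e}$. They can, and by Proposition \ref{upperprop} the following result is
best possible.

\begin{theorem}\label{markovthm}
Theorem \ref{lowerthm} remains true if the coupling is required to be Markovian.
\end{theorem}

We will attach labels to the two copies that are uniformly random when seen separately, but whose
difference records the past. This is the one-time pad of cryptography, and the example in
\cite{faithful} masks a dependence by uniform bits in a similar way. At a meeting the labels have
to agree, which erases the record. So we first check that nothing needs to be remembered at that
moment.

Let $(\bX,\bY)$ be the coupling of Lemma \ref{sure} and write $R_t:=(X_t,Y_t)$. Put $\theta:=W+1$
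in case (i) and $\theta:=1$ otherwise, so that $1\leq\theta\leq T$ and $X_\theta=Y_\theta$.

\begin{lemma}\label{split}
Given $\theta=n$ and $X_n=z$, the sequences $(R_t)_{t\leq n}$ and $(R_t)_{t\geq n}$ are independent.
\end{lemma}

\begin{proof}
For $n=1$ the first sequence is deterministic. For $n\geq2$ we are in case (i), so
$a\leq z\leq b$, and $(\bA,\bB,W)$ is conditioned on $\{Z=z\}\cap\{W=n-1\}\cap G$. Cut each walk at
its first visit to $z$ into an initial and a final part.

For two independent walks conditioned to visit $z$, the pair of initial parts is independent of
the pair of final parts, by the strong Markov property. By the construction in Lemma \ref{common},
the law of $(\bA,\bB)$ given $Z=z$ has a density with respect to this law that depends on $H$ and
$D$ only. Since $a\leq z\leq b$, both $H$ and $D$ are functions of the final parts. The initial and
final parts are therefore still independent given $Z=z$.

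Now $W$ is independent of the walks, and given $W=n-1$, the event $G$ and the delays $U,V$ depend
on the initial parts only. So the independence survives the remaining conditioning. Under it,
$(R_t)_{t\leq n}$ is a function of the initial parts, and $(R_t)_{t\geq n}$ is the pair of final
parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markovthm}]
For $0\leq t\leq T$ define the list
$$K_t:=\begin{cases}(R_s)_{0\leq s<t}&\text{if }t<\theta,\\
(R_s)_{\theta\leq s<t}&\text{if }t\geq\theta.\end{cases}$$
We claim that $((R_t,K_t))_{t=0}^T$ is a time-inhomogeneous Markov chain. If $K_t$ has length $t$,
then $t<\theta$, and $(R_t,K_t)$ determines all earlier values. Otherwise $K_t$ has length
$t-\theta$, and knowing $(R_t,K_t)$ amounts to knowing $\theta$ and $R_\theta,\dots,R_t$. The
earlier values then reveal only $R_0,\dots,R_{\theta-1}$ in addition, while the later ones are
functions of $\theta$ and $(R_s)_{s\geq\theta}$. The claim thus follows from Lemma \ref{split}.

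There are finitely many possible lists. Identify them with distinct elements of a cyclic group
$\Z_q$, the empty list being $0$, so that $K_0=K_\theta=0$. Consider the finite chain on
$S\times\{0,\dots,T\}\times\Z_q$ that moves from $(s,t,j)$ to $(s',t+1,j')$ with probability
$P(s,s')/q$ if $t<T$, and in which the states with $t=T$ are absorbing. Let $\xi_0:=0$, let
$\xi_1,\dots,\xi_T$ be uniform on $\Z_q$ and independent of each other and of $(\bX,\bY,\theta)$,
and put
$$\widetilde X_t:=(X_t,t,\xi_t),\qquad\widetilde Y_t:=(Y_t,t,\xi_t+K_t)\qquad
\text{for }0\leq t\leq T.$$
After time $T$, both processes stay where they are.

Given $(\bX,\bY,\theta)$, each of the sequences $(\xi_t)_{t=1}^T$ and $(\xi_t+K_t)_{t=1}^T$ is
uniform on $\Z_q^T$. Hence the two processes are copies of the new chain, started in $(x,0,0)$ and
$(y,0,0)$, and they meet at time $\theta\leq T$. For each $t\leq T$ the pair
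$(\widetilde X_t,\widetilde Y_t)$ is a one-to-one function of $(R_t,K_t,\xi_t)$, so the coupling is
Markovian. Finally, projection to the first coordinate shows that the distributions of
$\widetilde X_n$ and $\widetilde Y_n$ are at least as far apart as those of $X_{\min\{n,T\}}$ and
$Y_{\min\{n,T\}}$, whose distance is at least $\tfrac12-\epsilon$.
\end{proof}

\end{document}
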